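\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cc}{\mathbf{c}}

\begin{document}

\title[A short proof of symmetry in Serrin-type problems]
{A short proof of symmetry in Serrin-type overdetermined problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Wei and Zhan proved that a bounded domain, with no regularity assumed, is a
ball if it carries a positive solution of a possibly degenerate Serrin-type
overdetermined problem, and they obtained a corresponding result for ring-shaped
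domains. We give a short, self-contained proof of these theorems. The theory of
continuous Steiner symmetrization is replaced by an explicit formula of maxima
and minima that preserves the energy exactly. The argument allows any locally
bounded Borel nonlinearity, and it needs no nondegeneracy condition when the
Neumann datum vanishes.
\end{abstract}

\maketitle

\section{Introduction and Main results}

The subject of this paper is the rigidity of domains on which a quasilinear
elliptic equation has a solution with constant Dirichlet and Neumann data. Our
purpose is to derive the theorems of Cao, Wei and Zhan \cite{CWZ} from textbook
real analysis.

\subsection{Serrin's classical result}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain of class $C^2$. Serrin
\cite{Serrin} showed that the problem
\begin{equation}\label{serrin}
 -\Delta u=1\ \text{ in }\Omega,\qquad
 u=0,\quad |\nabla u|=\cc\ \text{ on }\partial\Omega,
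\end{equation}
with $\cc$ constant, is solvable in $C^2(\overline\Omega)$ only when $\Omega$ is
a ball. He used moving planes, and Weinberger \cite{Weinberger} found a second
proof through a $P$-function and an integral identity. The first method needs a
strong comparison principle and the second a special right-hand side. Neither is
available for the equations considered below.

\subsection{Main results}
We study the equation
\begin{equation}\label{pde}
 -\operatorname{div}A(\nabla u)=f(u)\ \text{ in }\Omega,\qquad
 A(p):=g(|p|)\frac{p}{|p|},\quad A(0):=0,
\end{equation}
under the following assumption.
\begin{itemize}
\item[$(\mathcal A)$] $g\in C([0,\infty))$ is strictly increasing and vanishes at
$0$, and $f:[0,\infty)\to\R$ is a Borel function, bounded on bounded sets.
\end{itemize}
By a weak solution we mean a function $u\in C^1(\Omega)$ such that
\begin{equation}\label{weak}
 \int_\Omega A(\nabla u)\cdot\nabla\varphi\dd x=\int_\Omega f(u)\varphi\dd x
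\end{equation}
for all $\varphi\in C_0^\infty(\Omega)$. By mollification, \eqref{weak} then holds
for all Lipschitz $\varphi$ with compact support in $\Omega$. Boundary conditions
are understood as uniform limits, as in \cite{Vogel,Brock16,CWZ}.

\begin{theorem}\label{th1}
Assume $(\mathcal A)$. Let $\Omega\subset\R^N$ be a bounded domain and let
$\cc\ge0$. If \eqref{pde} has a positive weak solution $u\in C^1(\Omega)$ with
\begin{equation}\label{bc}
 u(x)\to0,\quad |\nabla u(x)|\to\cc
 \qquad\text{as }\operatorname{dist}(x,\partial\Omega)\to0,
\end{equation}
then $\Omega$ is a ball.
\end{theorem}

This contains Theorems 1.1 and 1.3 of \cite{CWZ}. There $f$ is the sum of a
continuous function and a function of bounded variation, and for $\cc=0$ it is
also assumed that $\nabla u\ne0$ near $\partial\Omega$. The solution itself need
not be radial; see \cite{Brock00} or \cite[Example 1.2]{CWZ}.

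We recall the earlier work closest to Theorem \ref{th1}. For constant $f$,
Weinberger's method was carried over to degenerate operators in
\cite{GL,FGK,FK}. Brock and Henrot \cite{BH} combined continuous Steiner
symmetrization with the domain derivative. Brock \cite{Brock16} then proved
Theorem \ref{th1} for $\cc>0$, continuous $f$, and $g\in C^1((0,\infty))$ with
$g'>0$. He also allowed a monotone dependence of the data on $|x|$, which we do
not consider. The proof in \cite{CWZ} refines his argument, and Zhang and Zou
\cite{ZZ} have recently made it quantitative under convexity assumptions. For the
particular problem \eqref{serrin}, Figalli and Zhang \cite{FZ} treat a weaker form
of the boundary condition, which is not covered here.

The same proof applies when the domain has a hole.

\begin{definition}[Ring-shaped domain, \cite{CWZ}]\label{ring}
A \emph{ring-shaped domain} is a connected set
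$\Omega=\Omega_0\setminus\overline{\Omega_1}$, where $\Omega_0$ and $\Omega_1$ are
bounded domains, $\overline{\Omega_1}\subset\Omega_0$, and
$\partial\Omega=\partial\Omega_0\cup\partial\Omega_1$.
\end{definition}

\begin{theorem}\label{th2}
Assume $(\mathcal A)$. Let $\Omega=\Omega_0\setminus\overline{\Omega_1}$ be a
ring-shaped domain, and let $\eta>0$ and $\cc_0,\cc_1\ge0$. If \eqref{pde} has a
weak solution $u\in C^1(\Omega)$ with $0<u<\eta$ and
\begin{equation}\label{bcring}
\begin{aligned}
 &u(x)\to0,\quad |\nabla u(x)|\to\cc_0
   &&\text{as }\operatorname{dist}(x,\partial\Omega_0)\to0,\\
 &u(x)\to\eta,\quad |\nabla u(x)|\to\cc_1
   &&\text{as }\operatorname{dist}(x,\partial\Omega_1)\to0,
\end{aligned}
\end{equation}
then $\Omega_0$ and $\Omega_1$ are balls.
\end{theorem}

This contains Theorem 1.5 of \cite{CWZ}, where the inner constant is written with
the opposite sign. Earlier results for rings, obtained by moving planes, are due
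to Reichel \cite{Reichel} and Sirakov \cite{Sirakov}.

\subsection{Idea of the proof}
The proofs in \cite{Brock16,CWZ} compare $u$ with its continuous Steiner
symmetrization. They rely on a substantial theory from \cite{Brock95,Brock00}: the
construction of that flow on measurable sets, its continuity and Lipschitz
properties, a P\'olya--Szeg\H{o} inequality, the analysis of asymptotic equality
in this inequality, and a structure theorem for locally symmetric functions. We
use none of these results.

Instead, we define a competitor $u^t$ by performing one pass of bubble sort on the
values of $u$, outward from a hyperplane. The graph of $u^t$ consists of
translated and reflected pieces of the graph of $u$, each used once. Hence $u^t$
has \emph{exactly} the same energy as $u$. Moreover $u^t-u=O(t)$, and the equation
then implies that $\nabla u^t$ is close to $\nabla u$ outside a set of measure
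$o(t)$. On the other hand, if the gradients at the two ends of a chord of a
superlevel set are not mirror images, then $u^t$ contains a reflected piece, of
measure at least a constant times $t$, on which the gradient is wrong. So the two
gradients are mirror images, and one integration shows that the chords issuing
from a point fill a ball.

Several ideas are borrowed. The notion of local symmetry, and the plan of reaching
it by testing the equation with a nearby rearrangement, are due to Brock
\cite{Brock00}. Lemma \ref{balls} reproves the part of his Theorem 6.1 that we
need, and Lemma \ref{criterion} plays the role of his Theorem 6.2. In Section
\ref{s3}, the flux bound, the subtraction of $h(\cc)$ and the use of a primitive of
$f$ are adapted from \cite{Brock16,CWZ}. Keeping the truncation fixed as $t\to0$,
and using $h(z)\le zg(z)$ when $\cc=0$, come from \cite{CWZ}. Identity
\eqref{swap} is the one underlying polarization \cite{BS}, which Solynin
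\cite{Solynin} applied to continuous symmetrization. Intervals moving toward a
hyperplane at unit speed appear in \cite{CHVY}. What we believe to be new is the
competitor \eqref{carry}--\eqref{sort} and its use in place of symmetrization.

\subsection{Organization of the paper}
Section \ref{s2} introduces $u^t$ and relates it to symmetry; the equation plays no
part there. The equation enters in Section \ref{s3}, which ends with the proof of
Theorem \ref{th1}. Theorem \ref{th2} is deduced from the same lemmas in Section
\ref{s4}.

\section{The sorting rearrangement}\label{s2}

Throughout this section $\eta>0$, and $u:\R^N\to[0,\eta]$ is an $L$-Lipschitz
function with compact support, of class $C^1$ in the open set
$\Omega:=\{0<u<\eta\}$. We write $\vee$ and $\wedge$ for maximum and minimum, and
$\LL^N$ for Lebesgue measure.

\subsection{The sorting rearrangement}
Write $x=(r,x')\in\R\times\R^{N-1}$. The variable $x'$ is a parameter and is
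omitted from the formulas. Given $t>0$, define $m$ on $\{r\ge-t\}$ recursively by
\begin{equation}\label{carry}
 m(r):=\begin{cases}
  u(r)\vee u(-r), & -t\le r\le0,\\
  u(r)\wedge u(-r), & 0\le r\le t,\\
  u(r)\wedge u(-r)\wedge m(r-2t), & r\ge t.
 \end{cases}
\end{equation}
Then define $u^t$ on $\R^N$ by setting, for $r\ge0$,
\begin{equation}\label{sort}
\begin{aligned}
 u^t(r)&:=u(r+t)\vee m(r-t),\\
 u^t(-r)&:=u(-r-t)\vee\bigl(u(r+t)\wedge m(r-t)\bigr).
\end{aligned}
\end{equation}
One may think of $m(r-t)$ as a value carried outward. It is compared with
$u(r+t)$, and the larger of the two is left at $r$. The smaller is compared with
$u(-r-t)$, and the larger of these is left at $-r$. The remaining value is
$m(r+t)$, which is carried on.

\begin{lemma}[Sorting lemma]\label{sorting}
The function $u^t$ is $L$-Lipschitz, has compact support, and satisfies the
following.
\begin{itemize}
\item[(i)] $u^t(x)$ lies between the minimum and the maximum of $u$ on
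$\overline{B_t(x)}$. In particular,
\[
 |u^t-u|\le Lt\ \text{ in }\R^N,\qquad
 \limsup_{t\to0}\frac{|u^t(x)-u(x)|}{t}\le|\nabla u(x)|\ \text{ for }x\in\Omega.
\]
\item[(ii)] For every continuous function $\Phi$ with $\Phi(0,0)=0$,
\[
 \int_{\R^N}\Phi(u^t,|\nabla u^t|)\dd x=\int_{\R^N}\Phi(u,|\nabla u|)\dd x.
\]
\item[(iii)] If $r\ge0$ and the minimum of $u(\cdot,x')$ over $[-r,r]$ is attained
at an endpoint, then
\[
 u^t(r+t)=u(r+2t)\vee\bigl(u(r)\wedge u(-r)\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The formulas in \eqref{carry} agree at $r=0$. Since $m(-t)=u(t)\vee u(-t)$, they
also agree at $r=t$, and both formulas in \eqref{sort} give $u(t)\vee u(-t)$ at
$r=0$. Maxima and minima preserve the Lipschitz bound, so $m$ and $u^t$ are
$L$-Lipschitz. Their supports are bounded because $0\le m(r)\le u(r)\vee u(-r)$.

(i) For $r\ge0$ and either choice of sign,
\[
 u(\pm(r+t))\le u^t(\pm r)\le u(\pm(r+t))\vee m(r-t).
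\]
If $r\ge t$, then $m(r-t)\le u(\pm(r-t))$. If $r\le t$, then
$m(r-t)=u(r-t)\vee u(t-r)$, and both $r-t$ and $t-r$ are within distance $t$ of
$\pm r$.

(ii) Put $\Phi[v]:=\Phi(v,|\nabla v|)$. Lipschitz functions $v,w$ satisfy
$\nabla v=\nabla w$ a.e.\ on $\{v=w\}$ (see \cite{EG}), and therefore
\begin{equation}\label{swap}
 \Phi[v\vee w]+\Phi[v\wedge w]=\Phi[v]+\Phi[w]\quad\text{a.e.}
\end{equation}
Apply this to the two comparisons in \eqref{sort}. Translations and reflections
preserve the length of the gradient, so a.e.\ in $\{r>0\}$ we have
\[
 \Phi[u^t](r)+\Phi[u^t](-r)+\Phi[m](r+t)
 =\Phi[u](r+t)+\Phi[u](-r-t)+\Phi[m](r-t).
\]
Integration over $\{r>0\}$ gives
\[
 \int_{\R^N}\Phi[u^t]\dd x
 =\int_{\{|r|>t\}}\Phi[u]\dd x+\int_{\{|r|<t\}}\Phi[m]\dd x.
\]
By \eqref{swap} and the first two lines of \eqref{carry}, we may replace $m$ by $u$
in the last integral.

(iii) Since $|r-2t|\le r$ for $r\ge t$, induction in \eqref{carry} shows that
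$m(r)$ is always one of the values of $u$ on $[-|r|,|r|]$. Also
$m(r)\le u(r)\wedge u(-r)$ for $r\ge0$. Under the hypothesis of (iii) this forces
$m(r)=u(r)\wedge u(-r)$, and we insert this in \eqref{sort}.
\end{proof}

\subsection{Local symmetry}
A \emph{chord} of $u$ at level $s\in(0,\eta)$ is a segment $[x,y]$, $x\ne y$, such
that $u=s$ at both ends and $u>s$ between them. The next definition is a version
of Brock's \cite{Brock00}.

\begin{definition}[Local symmetry]
The function $u$ is \emph{locally symmetric} if, for every chord $[x,y]$,
\begin{equation}\label{mirror}
 \nabla u(y)=\nabla u(x)-2\bigl(\nabla u(x)\cdot e\bigr)e,
 \qquad e:=\frac{y-x}{|y-x|}.
\end{equation}
\end{definition}

We call a level $s\in(0,\eta)$ \emph{regular} for a given line if the derivative of
$u$ along the line is nonzero at all of its points where $u=s$. By Sard's theorem
for $C^1$ functions of one variable, almost every level is regular for that line.

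We also note that nested balls $B_R(z)\subset B_{R'}(z')$ satisfy
$|z-z'|\le R'-R$, so the centres and radii of a bounded monotone sequence of balls
converge. Thus a bounded increasing union of open balls is an open ball, and a
decreasing intersection of closed balls is a closed ball or a point.

\begin{lemma}\label{balls}
If $u$ is locally symmetric and $0\le s<\eta$, then every connected component of
$\{u>s\}$ is an open ball.
\end{lemma}

\begin{proof}
Let $u(x_0)>s$, let $D_s$ be the component of $\{u>s\}$ containing $x_0$, and fix a
line through $x_0$. Being path connected, $D_s$ is the increasing union of the sets
$D_{s_n}$ whenever $s_n\downarrow s$. We may therefore assume that $s$ is positive
and regular for this line. Place the origin at a point of the line nearest to $x_0$
at which $u=s$, and put $p:=\nabla u(0)$. Then $u>s$ on $(0,x_0]$, and $x_0$ lies
in the half-space $H:=\{\xi:p\cdot\xi>0\}$.

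For $\xi\in H$, the function $\rho\mapsto u(\rho\xi)-s$ vanishes at $0$ with
positive derivative, and it is negative for large $\rho$. Let $\ell=\ell(\xi)$ be
its first positive zero. Then $[0,\ell\xi]$ is a chord, so
\[
 q:=\nabla u(\ell\xi)=p-2\frac{p\cdot\xi}{|\xi|^2}\,\xi,
 \qquad q\cdot\xi=-p\cdot\xi<0.
\]
The zeros $0$ and $\ell$ are thus both simple, and the function is positive between
them. Hence, under a small change of $\xi$, the first positive zero is the one given
by the implicit function theorem, and $\ell\in C^1(H)$. Differentiating
$u(\ell(\xi)\xi)=s$ gives $(q\cdot\xi)\nabla\ell+\ell q=0$, that is,
\[
 \nabla\log\ell=\frac{p}{p\cdot\xi}-\frac{2\xi}{|\xi|^2}
 =\nabla\log\frac{p\cdot\xi}{|\xi|^2}.
\]
Consequently $\ell(\xi)=2\kappa\,p\cdot\xi/|\xi|^2$ for a constant $\kappa>0$, and
\[
 B:=\{\xi\in H:\ell(\xi)>1\}=\{\xi:|\xi-\kappa p|<\kappa|p|\}
\]
is a ball containing $x_0$. By the definition of $\ell$, we have $u>s$ in $B$ and
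$u=s$ on $\partial B$. Hence $D_s=B$.
\end{proof}

\subsection{A symmetry criterion}
Local symmetry can be read off from the gradient of $u^t$.

\begin{lemma}\label{criterion}
Suppose that, for every choice of origin and orthonormal axes, every compact set
$K\subset\Omega$ and every $\delta>0$,
\begin{equation}\label{small}
 \LL^N\bigl(K\cap\{|\nabla u^t-\nabla u|\ge\delta\}\bigr)=o(t)
 \qquad\text{as }t\to0.
\end{equation}
Then $u$ is locally symmetric.
\end{lemma}

\begin{proof}
Consider a chord at level $s$, and take levels $s_n\downarrow s$ that are regular
for its line. The chords at level $s_n$ on this line that contain the midpoint of
the given chord converge to that chord. As $\nabla u$ is continuous in $\Omega$, it
suffices to prove \eqref{mirror} when $s$ itself is regular.

Choose coordinates in which the chord is $[-y,y]$, with $y=ae_1$ and $a>0$. Then
$\partial_ru(y)<0<\partial_ru(-y)$. With $\bar u(r,x'):=u(-r,x')$, the identity to
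be proved is $\nabla u(y)=\nabla\bar u(y)$.

The hypothesis of Lemma \ref{sorting}(iii) holds at all points near $y$. Otherwise
there are $(r_n,x_n')\to y$ such that $u(\cdot,x_n')$ attains its minimum over
$[-r_n,r_n]$ at an interior point $\rho_n$. A subsequence of $(\rho_n,x_n')$
converges to a point of the chord where $u\le s$, that is, to $y$ or $-y$. Then
$\partial_ru$ vanishes at that point, which is not the case.

Suppose now that $\nabla u(y)\ne\nabla\bar u(y)$. Choose $\delta>0$ and a closed
ball $K=\overline{B_{2R}(y)}\subset\Omega$ so small that $\bar u$ is $C^1$ near
$K$, Lemma \ref{sorting}(iii) applies at every point of $K$, and
\[
 \partial_ru(x)\le-\delta,\qquad |\nabla\bar u(x)-\nabla u(\tilde x)|\ge\delta
 \qquad\text{for all }x,\tilde x\in K.
\]
For $2t<R$, consider the open set
\[
 S_t:=\{x\in B_R(y):0<u(x)-\bar u(x)<2\delta t\}.
\]
If $x\in S_t$, then $u(x+2te_1)\le u(x)-2\delta t<\bar u(x)<u(x)$, and Lemma
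\ref{sorting}(iii) yields
\[
 u^t(x+te_1)=\bar u(x).
\]
Therefore $|\nabla u^t-\nabla u|\ge\delta$ on $S_t+te_1\subset K$. But $u-\bar u$
vanishes at $y$ and has nonzero gradient there. Using it as one of a system of
local $C^1$ coordinates, we find that $\liminf_{t\to0}\LL^N(S_t)/t>0$. This
contradicts \eqref{small}.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}

\subsection{Two technical lemmas}
We work in a setting that covers both theorems. Assume $(\mathcal A)$, let
$u:\R^N\to[0,\eta]$ be continuous with compact support, put
$\Omega:=\{0<u<\eta\}$, and suppose the following.
\begin{itemize}
\item[$(\mathcal H)$] $u$ is a $C^1$ weak solution of \eqref{pde} in $\Omega$, and
there are $\cc_0,\cc_1\ge0$ such that, for all sequences $x_n\in\Omega$,
\[
 u(x_n)\to0\ \Rightarrow\ |\nabla u(x_n)|\to\cc_0,\qquad
 u(x_n)\to\eta\ \Rightarrow\ |\nabla u(x_n)|\to\cc_1.
\]
\end{itemize}
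The sets $\{\gamma\le u\le\eta-\gamma\}$, $\gamma>0$, are compact subsets of
$\Omega$, so $(\mathcal H)$ gives $L:=\sup_\Omega|\nabla u|<\infty$. If
$u(x)<u(y)$, then $[x,y]$ contains a segment with end values $u(x)$ and $u(y)$
whose interior lies in $\Omega$. Hence $u$ is $L$-Lipschitz in $\R^N$, and Section
\ref{s2} applies.

By a \emph{ramp} we mean a nondecreasing function $\chi\in C^1([0,\eta])$ that
equals $0$ near $0$ and $1$ near $\eta$.

\begin{lemma}\label{flux}
There is a constant $C_0$ such that every ramp $\chi$ satisfies
\[
 J(\chi):=\int_\Omega\chi'(u)\,g(|\nabla u|)\,|\nabla u|\dd x\le C_0.
\]
\end{lemma}

\begin{proof}
Fix one ramp $\chi_*$. The function $\chi(u)-\chi_*(u)$ has compact support in
$\Omega$, and testing \eqref{weak} with it gives
$J(\chi)-J(\chi_*)\le\int_\Omega|f(u)|\dd x$.
\end{proof}

Put $G(z):=\int_0^zg(s)\dd s$ and $h(z):=zg(z)-G(z)$. For every $\cc\ge0$ and
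$\varepsilon>0$,
\begin{equation}\label{hg}
 |h(z)-h(\cc)|\le\varepsilon g(z)\qquad\text{for all $z\ge0$ close to }\cc.
\end{equation}
This follows from continuity if $\cc>0$, and from $0\le h(z)\le zg(z)$ if $\cc=0$.
We shall also use the Weierstrass excess function
\begin{align*}
 E(p,q)&:=G(|q|)+h(|p|)-A(p)\cdot q\\
 &\phantom{:}=\int_{|p|}^{|q|}\bigl(g(z)-g(|p|)\bigr)\dd z
   +\bigl(g(|p|)|q|-A(p)\cdot q\bigr).
\end{align*}
Both terms in the last line are nonnegative. The first vanishes only if $|p|=|q|$,
and in that case the second vanishes only if $p=q$. Thus $E$ is continuous,
$E(p,p)=0$, and $E(p,q)>0$ for $p\ne q$.

\begin{lemma}\label{main}
Under $(\mathcal H)$, the function $u$ is locally symmetric.
\end{lemma}

\begin{proof}
Fix any origin and orthonormal axes, and a compact set $K\subset\Omega$. For each
$\delta>0$, the function $E$ has a positive lower bound on
$\{|p|,|q|\le L,\ |p-q|\ge\delta\}$. By Lemma \ref{criterion}, it is therefore
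enough to show that
\begin{equation}\label{goal}
 \int_KE(\nabla u,\nabla u^t)\dd x=o(t).
\end{equation}

Let $\varepsilon>0$. Take ramps $\chi_0$ and $\chi_1$ whose derivatives are
supported in $(0,\gamma)$ and $(\eta-\gamma,\eta)$, respectively. Here
$\gamma\in(0,\eta/2)$ is so small that $\gamma<u<\eta-\gamma$ on $K$ and, by
$(\mathcal H)$ and \eqref{hg},
\begin{equation}\label{near}
 |h(|\nabla u|)-h(\cc_i)|\le\varepsilon g(|\nabla u|)
 \qquad\text{wherever }\chi_i'(u)\ne0,\quad i=0,1.
\end{equation}
Set
\[
 \theta:=\chi_0-\chi_1,\qquad \varphi_t(x):=\int_{u(x)}^{u^t(x)}\theta(s)\dd s.
\]
Then $0\le\theta\le1$. Since $|u^t-u|\le Lt$, for small $t$ we have $\theta(u^t)=1$
on $K$, and the functions $\theta(u)$, $\theta(u^t)$, $\chi_i(u^t)-\chi_i(u)$ and
$\varphi_t$ have compact support in $\Omega$. From
$\nabla\varphi_t=\theta(u^t)\nabla u^t-\theta(u)\nabla u$ and
$E(\nabla u,\nabla u)=0$ we get, a.e.\ in $\Omega$,
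\begin{align*}
 \theta(u^t)E(\nabla u,\nabla u^t)
 ={}&\bigl[\theta(u^t)G(|\nabla u^t|)-\theta(u)G(|\nabla u|)\bigr]\\
 &+h(|\nabla u|)\bigl(\theta(u^t)-\theta(u)\bigr)-A(\nabla u)\cdot\nabla\varphi_t.
\end{align*}
The square bracket has integral zero by Lemma \ref{sorting}(ii). Integrating over
$\Omega$ and using \eqref{weak}, we obtain
\begin{equation}\label{split}
 0\le\int_KE(\nabla u,\nabla u^t)\dd x\le I_0(t)-I_1(t)-I_2(t),
\end{equation}
where
\[
 I_i(t):=\int_\Omega h(|\nabla u|)\bigl(\chi_i(u^t)-\chi_i(u)\bigr)\dd x
 \quad(i=0,1),\qquad
 I_2(t):=\int_\Omega f(u)\varphi_t\dd x.
\]

Let $i\in\{0,1\}$. By Lemma \ref{sorting}(ii), $\chi_i(u^t)-\chi_i(u)$ has integral
zero, so we may replace $h(|\nabla u|)$ by $h(|\nabla u|)-h(\cc_i)$ in $I_i(t)$.
After division by $t$ the integrand is uniformly bounded. Fatou's lemma, Lemma
\ref{sorting}(i), \eqref{near} and Lemma \ref{flux} then give
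\begin{equation}\label{bdry}
 \limsup_{t\to0}\frac{|I_i(t)|}{t}
 \le\int_\Omega|h(|\nabla u|)-h(\cc_i)|\,\chi_i'(u)\,|\nabla u|\dd x
 \le\varepsilon J(\chi_i)\le C_0\varepsilon.
\end{equation}

Next, Lemma \ref{sorting}(ii), applied to the primitive of $f\theta$ that vanishes
at $0$, shows that $\int_\Omega\int_u^{u^t}f(s)\theta(s)\dd s\dd x=0$. Hence
\[
 \frac{I_2(t)}{t}=\int_\Omega\left(\frac1t\int_{u(x)}^{u^t(x)}
 \bigl(f(u(x))-f(s)\bigr)\theta(s)\dd s\right)\dd x.
\]
By Lemma \ref{sorting}(i), the expression in parentheses is uniformly bounded, and
it tends to $0$ if $\nabla u(x)=0$ or if $u(x)$ is a Lebesgue point of $f$. One of
these alternatives holds for a.e.\ $x\in\Omega$. Indeed, almost every level is a
Lebesgue point of $f$, and near a point where $\nabla u\ne0$ the function $u$ is a
$C^1$ coordinate, so that preimages of null sets are null there. By dominated
convergence, $I_2(t)=o(t)$.

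Together with \eqref{split} and \eqref{bdry}, this yields
\[
 \limsup_{t\to0}\frac1t\int_KE(\nabla u,\nabla u^t)\dd x\le2C_0\varepsilon.
\]
Since $C_0$ does not depend on $\varepsilon$, \eqref{goal} follows.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Set $u=0$ outside $\Omega$. By \eqref{bc}, the extended function is continuous and
has compact support. Take any $\eta>\max u$, so that $\Omega=\{0<u<\eta\}$. If
$x_n\in\Omega$ and $u(x_n)\to0$, then
$\operatorname{dist}(x_n,\partial\Omega)\to0$, because $u$ is positive in $\Omega$.
No sequence has $u(x_n)\to\eta$. Thus $(\mathcal H)$ holds with
$\cc_0=\cc_1=\cc$. By Lemmas \ref{main} and \ref{balls}, the connected set
$\Omega=\{u>0\}$ is a ball. \qed

\section{Proof of Theorem \ref{th2}}\label{s4}

Set $u=\eta$ on $\overline{\Omega_1}$ and $u=0$ outside $\Omega_0$. By
\eqref{bcring}, the extended function is continuous and has compact support, and
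\[
 \Omega=\{0<u<\eta\},\qquad \Omega_0=\{u>0\},\qquad
 \overline{\Omega_1}=\{u=\eta\}.
\]
A sequence in $\Omega$ along which $u\to0$ can accumulate only on
$\partial\Omega_0$, and one along which $u\to\eta$ only on $\partial\Omega_1$. So
$(\mathcal H)$ holds. By Lemmas \ref{main} and \ref{balls}, every component of
$\{u>s\}$ is a ball for $0\le s<\eta$. The case $s=0$ shows that $\Omega_0$ is a
ball.

For each such $s$, the connected set $\overline{\Omega_1}$ lies in one component
$D_s$ of $\{u>s\}$. The closed balls $\overline{D_s}$ decrease as $s\uparrow\eta$,
and $u\ge s$ on $\overline{D_s}$. Their intersection is therefore
$\overline{\Omega_1}$, which is thus a closed ball. Finally, each point of
$\partial\Omega_1$ is a limit of points of $\Omega$ by Definition \ref{ring}, so it
is not interior to $\overline{\Omega_1}$. Hence $\Omega_1$ is the interior of this
closed ball. \qed

\begin{thebibliography}{99}

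\bibitem{Brock95}
{\sc F.~Brock}, {\em Continuous Steiner-symmetrization}, Math. Nachr., 172 (1995),
pp.~25--48.

\bibitem{Brock00}
{\sc F.~Brock}, {\em Continuous rearrangement and symmetry of solutions of elliptic
problems}, Proc. Indian Acad. Sci. Math. Sci., 110 (2000), pp.~157--204.

\bibitem{Brock16}
{\sc F.~Brock}, {\em Symmetry for a general class of overdetermined elliptic
problems}, NoDEA Nonlinear Differential Equations Appl., 23 (2016), Art.~36.

\bibitem{BH}
{\sc F.~Brock and A.~Henrot}, {\em A symmetry result for an overdetermined elliptic
problem using continuous rearrangement and domain derivative}, Rend. Circ. Mat.
Palermo (2), 51 (2002), pp.~375--390.

\bibitem{BS}
{\sc F.~Brock and A.~Yu. Solynin}, {\em An approach to symmetrization via
polarization}, Trans. Amer. Math. Soc., 352 (2000), pp.~1759--1796.

\bibitem{CWZ}
{\sc D.~Cao, J.~Wei, and W.~Zhan}, {\em Symmetry in Serrin-type overdetermined
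problems}, arXiv:2506.02423.

\bibitem{CHVY}
{\sc J.~A. Carrillo, S.~Hittmeir, B.~Volzone, and Y.~Yao}, {\em Nonlinear
aggregation-diffusion equations: radial symmetry and long time asymptotics},
Invent. Math., 218 (2019), pp.~889--977.

\bibitem{EG}
{\sc L.~C. Evans and R.~F. Gariepy}, {\em Measure theory and fine properties of
functions}, CRC Press, Boca Raton, FL, revised~ed., 2015.

\bibitem{FK}
{\sc A.~Farina and B.~Kawohl}, {\em Remarks on an overdetermined boundary value
problem}, Calc. Var. Partial Differential Equations, 31 (2008), pp.~351--357.

\bibitem{FZ}
{\sc A.~Figalli and Y.~R.-Y. Zhang}, {\em Serrin's overdetermined problem in rough
domains}, arXiv:2407.02293.

\bibitem{FGK}
{\sc I.~Fragal\`a, F.~Gazzola, and B.~Kawohl}, {\em Overdetermined problems with
possibly degenerate ellipticity, a geometric approach}, Math. Z., 254 (2006),
pp.~117--132.

\bibitem{GL}
{\sc N.~Garofalo and J.~L. Lewis}, {\em A symmetry result related to some
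overdetermined boundary value problems}, Amer. J. Math., 111 (1989), pp.~9--33.

\bibitem{Reichel}
{\sc W.~Reichel}, {\em Radial symmetry by moving planes for semilinear elliptic BVPs
on annuli and other non-convex domains}, in Elliptic and parabolic problems
(Pont-\`a-Mousson, 1994), vol.~325 of Pitman Res. Notes Math. Ser., Longman, Harlow,
1995, pp.~164--182.

\bibitem{Serrin}
{\sc J.~Serrin}, {\em A symmetry problem in potential theory}, Arch. Rational Mech.
Anal., 43 (1971), pp.~304--318.

\bibitem{Sirakov}
{\sc B.~Sirakov}, {\em Symmetry for exterior elliptic problems and two conjectures
in potential theory}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, 18 (2001),
pp.~135--156.

\bibitem{Solynin}
{\sc A.~Yu. Solynin}, {\em Continuous symmetrization via polarization}, Algebra i
Analiz, 24 (2012), pp.~157--222.

\bibitem{Vogel}
{\sc A.~L. Vogel}, {\em Symmetry and regularity for general regions having a
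solution to certain overdetermined boundary value problems}, Atti Sem. Mat. Fis.
Univ. Modena, 40 (1992), pp.~443--484.

\bibitem{Weinberger}
{\sc H.~F. Weinberger}, {\em Remark on the preceding paper of Serrin}, Arch.
Rational Mech. Anal., 43 (1971), pp.~319--320.

\bibitem{ZZ}
{\sc Y.~Zhang and W.~Zou}, {\em Stability of Serrin-type overdetermined problems for
the $p$-Laplacian and related operators}, arXiv:2610.27953.

\end{thebibliography}

\end{document}
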